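\documentclass[aps,pre,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Exact tricritical fraction and glassy states in the $q$-neighbor Ising model\\ on signed random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The nonequilibrium $q$-neighbor Ising model is studied on random $K$-regular graphs with a fraction $r$ of antiferromagnetic links. Its spin-glass-like transition has so far been known from simulations, and the pair approximation fails where this transition meets the ferromagnetic one. Here exact results are obtained without detailed balance or a closure. For random initial conditions both instabilities are controlled by one number which does not depend on $r$. Hence the spin-glass instability is independent of $r$, and wherever it occurs its border with the ferromagnetic instability lies at $r_0=[1-(K-1)^{-1/2}]/2$, for every $q$. For $K=50$ this puts the tricritical point at $r_0=3/7$, inside the interval found in simulations. For $r_0<r<1-r_0$ ferromagnetic order is excluded also in the stationary state. For large $K$ the spin-glass instability is absent at all temperatures if $q\le0.28K$. If instead $q/K$ exceeds a constant smaller than one, glassy states with overlap close to one, small magnetization and exponentially long lifetime exist at low temperatures. An additional pair closure gives an approximate equation for the spin-glass temperature.
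\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Opinion formation is often modelled by two-state spins which occupy the nodes of a network and are updated according to rules violating detailed balance \cite{Castellano09}. Examples are the majority-vote model \cite{Oliveira92}, the $q$-voter model with independence \cite{Nyczka12} and the $q$-neighbor Ising model \cite{Jedrzejewski15,Chmiel18}, in which an agent consults only $q$ randomly drawn neighbors. With ferromagnetic (FM) links these models pass from a paramagnetic (PM) to an ordered phase as the noise decreases. The transition is usually analyzed in the mean-field approximation or the pair approximation (PA).

If a fraction $r$ of the links is antiferromagnetic, Monte Carlo (MC) simulations also show a spin-glass-like (SG) transition \cite{Krawiecki20,Krawiecki21}. For the $q$-neighbor Ising model on graphs of degree $K$, Krawiecki \cite{Krawiecki21} observed it for $q>K/2$, at a temperature nearly independent of $r$. The FM and SG lines meet in a tricritical point (TCP), which the homogeneous PA does not reproduce. For the related $q$-voter model Krawiecki and Gradowski later developed a signed PA \cite{KG23} and approximate master equations \cite{KG24}. These improve the FM line considerably, and the signed PA gives a heuristic indication of the SG transition. All these theories rely on uncontrolled closures. Exact phase boundaries are known for the equilibrium case $q=K$ \cite{Viana85,Thouless86,Carlson90}, where Gibbs measures are available.

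The aim of this paper is to obtain exact statements about the SG transition and the TCP for arbitrary $q$. Several known tools are used. Gauge symmetry was introduced into this subject by Nishimori \cite{Nishimori81}, applied to dynamics by Ozeki \cite{Ozeki95}, and recently used to bound order in a nonreciprocal ferromagnet \cite{Grodzinski26}. To locate the TCP it is combined here with the Harris inequality \cite{Harris77} and a correlation bound of Backhausz, Szegedy and Vir\'ag \cite{BSV15}. Glassy states are built from the gapped configurations of Refs.\ \cite{DGZ23,MSS23}. Sellke \cite{Sellke25} used these to prove slow mixing of the equilibrium Sherrington--Kirkpatrick model; his argument compares Gibbs weights and is replaced below by a drift estimate. The model and the results are stated in Sec.\ \ref{sec:model} and the proofs are given in Sec.\ \ref{sec:theory}. Section \ref{sec:results} contains a comparison with published simulations and with the PA, and Sec.\ \ref{sec:conclusions} a summary.

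\section{The model}
\label{sec:model}

Spins $s_i=\pm1$, $i=1,\ldots,N$, occupy the nodes of a uniformly random regular graph of degree $K\ge3$ with adjacency matrix $A$. The links carry independent quenched signs, $J_{ij}=-1$ with probability $r$ and $J_{ij}=1$ otherwise, with mean $\rho=1-2r$. A link is active if $J_{ij}s_is_j=-1$. If node $i$ has $n_i$ active links, its local field $h_i=\sum_jJ_{ij}s_j$ obeys $s_ih_i=K-2n_i$.

Each node is updated at the rings of its own Poisson clock of unit rate. It draws $q$ of its links without repetition and, if $l$ of them are active, flips with probability
\begin{equation}
E_l=\min\{1,e^{-2\beta(q-2l)}\},\qquad \beta=1/T .
\end{equation}
At $T=0$ this means $E_l=1$ for $l\ge q/2$ and $E_l=0$ otherwise. The flip rate is therefore $w(n_i)$, where
\begin{equation}
w(n)=\sum_lH(l;K,n,q)E_l
\end{equation}
and $H(l;K,n,q)=\binom nl\binom{K-n}{q-l}/\binom Kq$. This is the continuous-time dynamics underlying the rate equations of Ref.\ \cite{Krawiecki21}, whose simulations use random sweeps. Since $E_l$ is nondecreasing and $E_l+E_{q-l}\ge1$,
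\begin{equation}
w(n+1)\ge w(n),\qquad w(n)+w(K-n)\ge1 .
\label{wprop}
\end{equation}
The rates are invariant under the gauge transformations $s_i\to\tau_is_i$, $J_{ij}\to\tau_i\tau_jJ_{ij}$ with $\tau_i=\pm1$.

The order parameters are the magnetization $m=N^{-1}\sum_is_i$ and the overlap $Q=N^{-1}\sum_is_i^as_i^b$ of two independent replicas with the same graph and signs. Averages over the dynamics and over the disorder are denoted by $\langle\cdot\rangle$ and $[\cdot]$. Unless stated otherwise, the initial spins are independent and unbiased, and the temperature follows a fixed piecewise constant schedule, e.g., a quench or annealing. The susceptibilities at time $t$ are
\begin{equation}
\chi_{FM}=\lim_{N\to\infty}N[\langle m^2\rangle],\quad
\chi_{SG}=\lim_{N\to\infty}N[\langle Q^2\rangle].
\end{equation}
The FM (SG) instability is said to occur if $\chi_{FM}$ ($\chi_{SG}$) is an unbounded function of $t$. For a first-order FM transition this notion refers to the loss of stability of the PM state, not to the upper end of the hysteresis loop. Finally, let
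\begin{equation}
\rho_0=\frac1{\sqrt{K-1}},\qquad r_0=\frac{1-\rho_0}2 .
\end{equation}
The following four statements are proved in Sec.\ \ref{sec:theory}.

\textbf{Result 1.} For every $K$, $q$ and schedule there is a number $\Lambda\in[0,\rho_0]$, independent of $r$, with the following properties.

(a) For $r\le1/2$ the FM instability occurs if $(K-1)\rho\Lambda>1$ and does not occur if $(K-1)\rho\Lambda<1$.

(b) $\chi_{SG}(t)$ is the same for all $r\in[0,1]$, and it is bounded if $\Lambda<\rho_0$.

(c) Whenever the SG instability occurs, the FM instability occurs for all $r<r_0$ and for no $r\in(r_0,1/2]$. Thus the PM, FM and SG regions can meet only at $r=r_0$.

\textbf{Result 2.} For $r_0<r<1-r_0$ and every $N$,
\begin{equation}
[\langle m^2\rangle]\le\sqrt{\frac{\chi_p}N},\qquad
\chi_p=1+\frac{K\rho^2}{1-(K-1)\rho^2},
\label{res2}
\end{equation}
at all times, and hence also in the stationary state at $T>0$.

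\textbf{Result 3.} Let $\delta=\sup_{T\ge0}\max_n\{w(n+1)-w(n)\}$. If
\begin{equation}
2\sqrt{K-1}\,\delta<1,
\label{crit}
\end{equation}
then $\Lambda<\rho_0$ for every schedule, so there is no SG instability at any $T\ge0$. Condition (\ref{crit}) holds for $K=50$ with $q=4$ or $q=8$. For any fixed $\alpha<\pi/(\pi+8)\approx0.282$ it holds for all $q\le\alpha K$ once $K$ is large enough.

\textbf{Result 4.} For every sufficiently small $\varepsilon>0$ there are constants $\alpha_1<1$, $T_1>0$ and $K_1$ with the following property. Let $K\ge K_1$, $q\ge\alpha_1K$, $0\le T\le T_1\sqrt K$ and $r_0\le r\le1-r_0$. With probability tending to one as $N\to\infty$, the graph and signs admit a configuration $s^*$ such that two replicas started from $s^*$ satisfy
\begin{equation}
Q\ge1-4\varepsilon,\quad |m|\le3\varepsilon\quad\text{for all }t\le2^{\varepsilon N/4},
\label{res4}
\end{equation}
except with probability at most $4N2^{-\varepsilon N/4}$.

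\section{Theory}
\label{sec:theory}

\subsection{Susceptibilities and the tricritical point}
\label{sec:tcp}

Attach to each clock ring an independent number, uniform in $[0,1]$, and let the spin flip if this number is below $w(n_i)$. Let $s_i^{(\ell)}(t)$ be the value of spin $i$ obtained from the same initial spins, rings and numbers when all spins at distance at least $\ell$ from $i$ are frozen. It can differ from $s_i(t)$ only if the clocks on some path of $\ell$ nodes starting at $i$ ring in decreasing order of time within $[0,t]$. This has probability at most $p_\ell=(Kt)^\ell/\ell!$.

If the distance between $i$ and $j$ exceeds $2\ell$, then $s_i^{(\ell)}$ and $s_j^{(\ell)}$ are independent. They have zero mean by spin-reversal symmetry, so $|\langle s_is_j\rangle|\le4p_\ell$. At most $\nu_d=K(K-1)^{d-1}$ nodes lie at distance $d\ge1$ from $i$; set $\nu_0=1$. Since $p_\ell$ decays faster than exponentially, at fixed $t$ the sums
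\begin{align}
N[\langle m^2\rangle]&=\frac1N\sum_{i,j}[\langle s_is_j\rangle],\nonumber\\
N[\langle Q^2\rangle]&=\frac1N\sum_{i,j}[\langle s_is_j\rangle^2]
\end{align}
can be truncated at a finite distance, with an error which is small uniformly in $N$.

As $N\to\infty$, a ball of fixed radius around a given node is a tree with probability tending to one. On a tree a gauge transformation makes all signs positive, and it preserves the initial distribution. Let $c_t(d)$ be the correlation of two spins at distance $d$ in the purely FM model on the infinite $K$-regular tree. Up to an error which vanishes as the radius of the tree-like ball grows, $\langle s_is_j\rangle$ equals $c_t(d)$ times the product of the $d$ signs between $i$ and $j$. This product has mean $\rho^d$ and square one. Hence
\begin{equation}
\chi_{FM}(t)=\sum_{d\ge0}\nu_d\rho^dc_t(d),\quad
\chi_{SG}(t)=\sum_{d\ge0}\nu_dc_t(d)^2 .
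\label{chis}
\end{equation}

The essential point is that, uniformly in time,
\begin{equation}
0\le c_t(d)\le(d+1)\rho_0^{\,d}.
\label{bounds}
\end{equation}
For the lower bound note that, by Eq.\ (\ref{wprop}), the FM model is an attractive spin system: additional up spins among the neighbors raise the rate of flipping up and lower the rate of flipping down. By the theorem of Harris \cite{Harris77,Liggett85}, attractive single-spin dynamics preserves the property that increasing functions are positively correlated. The initial product measure has this property. For the upper bound note that $s_i(t)$ is a function of independent, identically distributed labels of the nodes (initial spins, rings and numbers), and that this function commutes with the automorphisms of the tree. For every such process with finite variance, the correlation coefficient at distance $d$ is at most $(d+1-2d/K)(K-1)^{-d/2}$ in absolute value \cite{BSV15}.

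Define
\begin{equation}
\bar c(d)=\sup_{t\ge0}c_t(d),\qquad
\Lambda=\limsup_{d\to\infty}\bar c(d)^{1/d}.
\end{equation}
Equation (\ref{bounds}) gives $\Lambda\le\rho_0$. For $\rho\ge0$ all terms in Eq.\ (\ref{chis}) are nonnegative, so
\begin{equation}
\sup_d\nu_d\rho^d\bar c(d)\le\sup_t\chi_{FM}(t)\le\sum_d\nu_d\rho^d\bar c(d).
\end{equation}
The left side is infinite if $(K-1)\rho\Lambda>1$, and the right side is finite if $(K-1)\rho\Lambda<1$. This proves (a). The second sum in Eq.\ (\ref{chis}) does not contain $r$. It is at most $\sum_d\nu_d\bar c(d)^2$, which is finite if $(K-1)\Lambda^2<1$. This proves (b). If $\chi_{SG}$ is unbounded, then (b) and $\Lambda\le\rho_0$ force $\Lambda=\rho_0$. The threshold in (a) is then $\rho=1/\{(K-1)\rho_0\}=\rho_0$, which proves (c).

The two instabilities are linked also away from the TCP. The contribution $\nu_d\bar c(d)^2$ of distance $d$ to the SG susceptibility defines a correlation length by $1/\xi_{SG}=-\ln\{(K-1)\Lambda^2\}$. By (a), the FM threshold $r_c$ obeys
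\begin{equation}
(K-1)(1-2r_c)^2=e^{1/\xi_{SG}} .
\label{xi}
\end{equation}
So the FM threshold equals $r_0$ exactly when $\xi_{SG}$ is infinite.

\subsection{Absence of ferromagnetic order at arbitrary times}

Fix the graph, draw independent unbiased $\tau_i=\pm1$, and put $Y_{ij}=\tau_i\tau_jJ_{ij}$. Gauge symmetry gives $\langle s_is_j\rangle_J=\tau_i\tau_j\langle s_is_j\rangle_Y$, where the subscript indicates the couplings used in the dynamics. Let $\mathbb E$ denote the average over $J$ and $\tau$. Conditioning on $Y$ and using the Cauchy--Schwarz inequality,
\begin{align}
\mathbb E\langle s_is_j\rangle_J
&=\mathbb E\{\mathbb E(\tau_i\tau_j|Y)\langle s_is_j\rangle_Y\}\nonumber\\
&\le\{\mathbb E\,\mathbb E(\tau_i\tau_j|Y)^2\}^{1/2}.
\label{nish}
\end{align}
This is a dynamical form of Nishimori's inequality \cite{Nishimori81,Ozeki95}.

Abbe and Boix-Adser\`a \cite{Abbe20} proved that on any graph $\mathbb E\,\mathbb E(\tau_i\tau_j|Y)^2\le P_{ij}$. Here $P_{ij}$ is the probability that $i$ and $j$ are connected when each link is retained independently with probability $\rho^2$. Counting paths gives $\sum_jP_{ij}\le\sum_d\nu_d\rho^{2d}=\chi_p$ for $|\rho|<\rho_0$. Averaging Eq.\ (\ref{nish}) over $i,j$ and using concavity of the square root yields Eq.\ (\ref{res2}). The argument does not depend on the order of the updates, so it applies to random sweeps as well.

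\subsection{Absence of the spin-glass instability for small $q$}

Consider again the FM model on the infinite tree. Let $\partial_jf$ be half the difference between the values of $f$ at $s_j=1$ and $s_j=-1$. Let $P_{t'}$ be the evolution operator acting on observables over the last $t'$ units of time. Reversing one neighbor changes a flip rate by at most $\delta$, and the two flip rates of a spin in given surroundings add up to at least one. The standard influence estimate (Ref.\ \cite{Liggett85}, Theorem I.3.9) therefore gives
\begin{equation}
\sup_s|\partial_jP_{t'}s_x|\le(e^{t'M})_{jx},\qquad M=\delta A-I .
\label{infl}
\end{equation}

The covariance of $s_0(t)$ and $s_x(t)$ consists of two parts. The first is the covariance of $P_ts_0$ and $P_ts_x$ in the initial product measure. Revealing the initial spins one at a time bounds it by $\sum_j\sup|\partial_jP_ts_0|\,\sup|\partial_jP_ts_x|$. The second is produced by the flips and equals
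\begin{equation}
4\int_0^tdt'\sum_j\big\langle w(n_j)\,(\partial_jP_{t'}s_0)(\partial_jP_{t'}s_x)\big\rangle ,
\end{equation}
with the average taken at time $t-t'$. Since $w\le1$ and $M$ is symmetric, for $x$ at distance $d$ from $0$,
\begin{equation}
c_t(d)\le(e^{2tM})_{0x}+4\int_0^t(e^{2t'M})_{0x}\,dt'.
\label{cov}
\end{equation}

Take $0<z\le1$ such that
\begin{equation}
\kappa=1-\delta\{(K-1)z+1/z\}>0 .
\label{kappa}
\end{equation}
The vector $v_y=z^{\,{\rm dist}(y,x)}$ satisfies $Mv\le-\kappa v$ in every component. The matrix $e^{2t'M}$ has nonnegative entries, so $(e^{2t'M})_{0x}\le e^{-2\kappa t'}z^d$. Equation (\ref{cov}) gives $c_t(d)\le(1+2/\kappa)z^d$, and thus $\Lambda\le z$. The expression in braces in Eq.\ (\ref{kappa}) equals $2\sqrt{K-1}$ at $z=\rho_0$. Under condition (\ref{crit}) some $z<\rho_0$ is therefore admissible, and $\Lambda<\rho_0$. The gain over the usual condition $K\delta<1$ has the same origin as the gap between local and global survival of the contact process on a tree \cite{Pemantle92}.

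It remains to estimate $\delta$. A given link is drawn with probability $q/K$, hence
\begin{equation}
w(n+1)-w(n)=\frac qK\sum_lH(l;K-1,n,q-1)\,e_l ,
\label{dw}
\end{equation}
where $e_l=E_{l+1}-E_l\ge0$. These increments sum to at most one and vanish for $l\ge q/2$. For $l<q/2-1$ and every temperature,
\begin{equation}
e_l\le4\beta e^{-4\beta(q/2-l-1)}\le\frac1{q/2-l-1}.
\label{el}
\end{equation}
As a function of $n$, the probability $H$ in Eq.\ (\ref{dw}) is largest at $n=\lfloor lK/(q-1)\rfloor$ for $l<q-1$.

Let $K\to\infty$ with $q\le\alpha K$. If $q<\sqrt K/2$, the bound $\delta\le q/K$ already implies Eq.\ (\ref{crit}). Otherwise $q\to\infty$. By Eq.\ (\ref{el}), the terms with $l\le q/2-q^{3/4}$ contribute $O(q^{-3/4})$ to the sum in Eq.\ (\ref{dw}). For the other terms the maximizing $n$ is $\{1/2+o(1)\}K$, and Stirling's formula gives
\begin{equation}
\max_nH=\{1+o(1)\}\sqrt{\frac2{\pi q(1-q/K)}} .
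\end{equation}
Consequently
\begin{equation}
2\sqrt{K-1}\,\delta\le\{1+o(1)\}\sqrt{\frac{8\alpha}{\pi(1-\alpha)}},
\end{equation}
which is below one for large $K$ if $\alpha<\pi/(\pi+8)$.

For even $q$ the increments $e_l$ are nondecreasing on $0\le l\le q/2-1$. They are thus a mixture, of total weight at most one, of uniform distributions on intervals ending at $q/2-1$. An interval of $k$ points gives an average of $H$ not exceeding $1/k$. Take $K=50$. For $q=4$ the one-point interval gives at most $\binom{16}1\binom{33}2/\binom{49}3<0.46$, so $14\delta\le14\times0.08\times0.5=0.56$. For $q=8$ the maxima of $H$ at $l=3$ and $l=2$ are $\binom{21}3\binom{28}4/\binom{49}7<0.318$ and $\binom{14}2\binom{35}5/\binom{49}7<0.344$, and longer intervals give at most $1/3$. Thus $14\delta\le14\times0.16\times0.344<0.78$. This completes the proof of Result 3.

\subsection{Glassy states for large $q$}

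The proof of Result 4 has three steps. A configuration is found in which almost all spins are strongly aligned with their fields. It is then shown that flipping a small set of spins disturbs only a much smaller set of fields. Finally this gives a drift back towards the configuration.

\subsubsection{A gapped configuration}

The following theorem is used (Ref.\ \cite{DGZ23}, Theorem 3, in the form employed in Ref.\ \cite{Sellke25}). Let $X$ be a symmetric matrix with zero diagonal and independent centered Gaussian entries of variance $1/N$ above it. There is $\gamma_*>0$ such that for any $\gamma'<\gamma_*$ and any $\varepsilon'>0$, with probability tending to one, some configuration satisfies $s_i\sum_jX_{ij}s_j\ge\gamma'$ at all but $\varepsilon'N$ nodes.

Fix $\gamma>0$ with $5\gamma<\gamma_*$. It will be shown that for $K\ge K_1(\varepsilon)$ and $|\rho|\le\rho_0$, with probability tending to one, there is $s^*$ with $|m(s^*)|\le\varepsilon$ and
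\begin{equation}
\#\{i:\ s_i^*h_i(s^*)<\gamma\sqrt K\}\le\varepsilon N/32 .
\label{gapped}
\end{equation}
Below, a set of nodes is called negligible if its expected density tends to zero when first $N\to\infty$ and then $K\to\infty$. Loops in multigraphs do not contribute to the fields.

Take a smooth function $0\le\psi\le1$ equal to one on $(-\infty,4\gamma]$ and to zero on $[5\gamma,\infty)$. For $\lambda>0$ put
\begin{align}
\Psi_X(s)&=\sum_i\psi\Big(s_i\sum_jX_{ij}s_j\Big),\nonumber\\
F(X)&=-\frac1\lambda\ln\sum_se^{-\lambda\Psi_X(s)} .
\end{align}
Then $F\le\min_s\Psi_X\le F+N\ln2/\lambda$. By the quoted theorem, $\mathbb E\min_s\Psi_X=o(N)$ in the Gaussian case.

Now join each pair of nodes by a Poisson number of links with mean $K/N$, and add loops with mean $K/(2N)$. Give the links unbiased signs, and let $X'_{ij}$ be the sum of the signs between $i$ and $j$ divided by $\sqrt K$. The entries $X'_{ij}$ have mean zero, variance $1/N$ and third absolute moment $O(K^{-1/2}/N)$. Each entry occurs in only two terms of $\Psi$, so the third derivative of $F$ with respect to it is bounded by a constant depending only on $\lambda$ and $\psi$. Replacing the entries one at a time and using Taylor's formula (the Lindeberg method \cite{Chatterjee05}) gives
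\begin{equation}
\frac1N\,\mathbb E\min_s\Psi_{X'}\le\frac{\ln2}\lambda+\frac{C_\lambda}{\sqrt K}+o(1).
\end{equation}
Since $\lambda$ is arbitrary, the Poisson graph has a configuration with $s_ih_i\ge4\gamma\sqrt K$ outside a negligible set.

Given its degrees $k_i$, the Poisson graph is a uniform pairing of half-links. Deleting two specified half-links and joining their former partners leaves a uniform pairing of the rest and changes at most three links. In this way both the Poisson graph and the $K$-regular pairing model reduce to the pairing model with degrees $\min(k_i,K)$, with one more half-link removed if parity requires it. Identifying the reduced pairings couples the two graphs so that they differ in $L$ links, where $\mathbb EL=O(N\sqrt K)$.

Give common links the same sign and the other links independent signs, and let $\Delta h_i(s)$ be the difference of the fields in the two graphs. For fixed $s$ and $a\in\{\pm1\}^N$, the sum $\sum_ia_i\Delta h_i(s)$ contains $L$ independent signs with coefficients of modulus at most two. The sub-Gaussian maximal inequality over the $4^N$ pairs $(a,s)$ gives
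\begin{equation}
\mathbb E\max_s\sum_i|\Delta h_i(s)|=O\big(\sqrt{N\,\mathbb EL}\big)=O(NK^{1/4}).
\end{equation}
Thus $|\Delta h_i|>\gamma\sqrt K$ only on a negligible set. The regular pairing model at $r=1/2$ therefore has a configuration with $s_ih_i\ge3\gamma\sqrt K$ outside a negligible set.

Choose $s$ uniformly among the configurations with the fewest exceptional nodes. At $r=1/2$ the distribution of the signs is gauge invariant, so $s$ is uniform on $\{\pm1\}^N$ and independent of the unsigned graph. In particular $|m(s)|\le\varepsilon$ with probability tending to one. Next, reset each sign independently, with probability $|\rho|$, to the sign of $\rho$. The new signs are independent with mean $\rho$, and the new fields are $(1-|\rho|)h_i+\zeta_i$. The term $\zeta_i$ is the sum of $\rho(As)_i$ and a centered fluctuation, so
\begin{equation}
\mathbb E\zeta_i^2\le\rho^2K\{1+o(1)\}+4|\rho|K=O(\sqrt K).
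\end{equation}
By Chebyshev's inequality $|\zeta_i|>\gamma\sqrt K$ only on a negligible set. For $|\rho|\le1/3$ the new fields thus satisfy $s_ih_i\ge\gamma\sqrt K$ outside a negligible set.

It follows that for large $K$ and $N$ the minimum of the left side of Eq.\ (\ref{gapped}), over configurations with $|m|\le\varepsilon$, has expectation at most $\varepsilon N/64$. This minimum changes by a bounded amount when one sign is reversed or two links exchange endpoints. Azuma's inequality then shows that it exceeds $\varepsilon N/32$ with exponentially small probability. The pairing model is a simple graph with probability bounded away from zero, and conditioned on this it is the uniform regular graph \cite{Wormald99}. This proves Eq.\ (\ref{gapped}).

\subsubsection{Effect of flipping a small set}

Let $s$ differ from $s^*$ on a set $S$, and let $U$ be the set of nodes at which $|h_i(s)-h_i(s^*)|>\gamma\sqrt K/2$. The claim is that, with probability tending to one, simultaneously for all $s$,
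\begin{equation}
|S|\le\varepsilon N\ \Longrightarrow\ |U|\le\varepsilon N/16 .
\label{restricted}
\end{equation}
This is a sparse counterpart of the restricted norm bound of Refs.\ \cite{Huang25,Sellke25}.

The change of the field equals $-2\sum_{j\in S}J_{ij}s_j^*$. If the claim fails, there are therefore vectors $a,b\in\{0,\pm1\}^N$, each with at most $\varepsilon N$ nonzero entries, such that
\begin{equation}
a\cdot Jb>\gamma\varepsilon\sqrt K\,N/64 .
\label{aJb}
\end{equation}
By Friedman's theorem \cite{Friedman08}, with probability tending to one all nontrivial eigenvalues of $A$ have modulus at most $3\sqrt K$. The number of ordered adjacent pairs in the supports of $a$ and $b$ is then at most $K\varepsilon^2N+3\sqrt K\varepsilon N\le2K\varepsilon^2N$, provided that $K\ge9/\varepsilon^2$.

For fixed $a,b$ the mean of $a\cdot Jb$ over the signs is thus at most $2\rho_0K\varepsilon^2N$. For small $\varepsilon$ this is less than half of the right side of Eq.\ (\ref{aJb}). The squares of the coefficients of the independent signs sum to at most $4K\varepsilon^2N$. By Hoeffding's inequality, Eq.\ (\ref{aJb}) has probability at most $\exp(-2^{-17}\gamma^2N)$. There are only $\exp\{O(\varepsilon\ln(1/\varepsilon))N\}$ pairs $(a,b)$, so for small $\varepsilon$ a union bound proves Eq.\ (\ref{restricted}).

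\subsubsection{Drift towards the gapped configuration}

Assume Eqs.\ (\ref{gapped}) and (\ref{restricted}), and let $|S|\le\varepsilon N$. Call a node good if it is neither in $U$ nor exceptional in Eq.\ (\ref{gapped}). At most $3\varepsilon N/32$ nodes are not good, and each good node has $s_i^*h_i(s)\ge\gamma\sqrt K/2$.

Take $q\ge K/2$ and a good node outside $S$. Its sampled field $y=q-2l$ has mean at least $\gamma\sqrt K/4$. Its variance is at most $q(K-q)/(K-1)\le K-q$. Splitting according to whether $y<\gamma\sqrt K/8$ and using Chebyshev's inequality, the flip rate is at most
\begin{equation}
\eta=\frac{64(1-q/K)}{\gamma^2}+e^{-\beta\gamma\sqrt K/4}.
\end{equation}
By Eq.\ (\ref{wprop}), a good node inside $S$ flips back at rate at least $1-\eta$. Choose $\alpha_1\in[1/2,1)$ and $T_1>0$ such that $\eta\le\varepsilon/32$ for all $q\ge\alpha_1K$ and $T\le T_1\sqrt K$.

For $\varepsilon N/2\le|S|\le\varepsilon N$, the size of $S$ then grows and shrinks at the total rates
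\begin{align}
R_+&\le\eta N+\tfrac3{32}\varepsilon N\le\varepsilon N/8,\nonumber\\
R_-&\ge(1-\eta)\tfrac{13}{32}\varepsilon N\ge\varepsilon N/4 .
\end{align}
In this range $V=2^{|S|}$ has drift $V(R_+-R_-/2)\le0$. For $|S|<\varepsilon N/2$ its drift is at most $N2^{\varepsilon N/2}$. Start from $s^*$, where $V=1$, and stop at the first time $t_*$ at which $|S|\ge\varepsilon N$. Dynkin's formula and Markov's inequality give
\begin{equation}
{\rm Prob}(t_*\le t)\le2^{-\varepsilon N}\big(1+tN2^{\varepsilon N/2}\big).
\end{equation}
For $t=2^{\varepsilon N/4}$ this is at most $2N2^{-\varepsilon N/4}$. As long as both replicas differ from $s^*$ at fewer than $\varepsilon N$ nodes, they have $Q\ge1-4\varepsilon$ and $|m|\le3\varepsilon$. This proves Result 4.

\section{Results and discussion}
\label{sec:results}

No new simulations are reported. All MC values below are quoted from Ref.\ \cite{Krawiecki21}, where $K=50$.

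For $q=46$ the TCP was found in the interval $0.4<r<0.5$, whereas the FM line of the homogeneous PA ends in a cusp at $r=0.36$. Result 1 gives $r_0=3/7\approx0.429$, and the same value for every $q$ at which the SG instability occurs. The observed independence of the SG temperature from $r$ corresponds to an exact identity, Eq.\ (\ref{chis}). No SG transition was seen for $q=4$ and $q=8$, and Result 3 excludes the instability in both cases down to $T=0$. It was also suggested in Ref.\ \cite{Krawiecki21} that for large $q$ the model can be trapped near metastable states of the equilibrium Hamiltonian. Result 4 proves that such traps exist even when a fixed fraction of the neighbors is ignored at every update.

Result 1 also clarifies the behavior of the PA. Let $\theta$ be the density of active links at the PM fixed point, let $u=1-2\theta$, and put $g(\theta)=\sum_l\binom ql\theta^l(1-\theta)^{q-l}E_l$. After summation over $l$, the fixed-point and marginal-stability conditions of Ref.\ \cite{Krawiecki21} read
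\begin{equation}
Kug=2\theta(1-\theta)g',\qquad g=(\theta-r)g' .
\label{pa}
\end{equation}
Eliminating $g/g'$ shows that for every $q$ the PA places the FM instability at
\begin{equation}
K\rho_{PA}=(K-1)u+1/u .
\label{rhopa}
\end{equation}
The right side is smallest at $u=\rho_0$. This is the cusp, with $\rho_{PA}=2\sqrt{K-1}/K$, i.e., $r=0.36$ for $K=50$. The same position of the cusp was obtained for the $q$-voter model in Ref.\ \cite{KG23}.

To estimate $\Lambda$, assume that the PM state of the FM model on the tree is a Markov chain, so that $c(d)=u^d$, with $u$ given by the first of Eqs.\ (\ref{pa}). This closure is exact for the equilibrium PM state at $q=K$, where $u=\tanh\beta$. For $q<K$ it is an approximation, and so are the predictions in the remainder of this section. The closure gives $\Lambda=u$, so that the FM and SG lines are
\begin{equation}
(K-1)\rho u=1,\qquad (K-1)u^2=1 .
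\label{lines}
\end{equation}
The second condition is a single equation for the SG temperature,
\begin{equation}
\frac{g'(r_0)}{g(r_0)}=\frac{2K\sqrt{K-1}}{K-2}.
\label{tsg}
\end{equation}

Equation (\ref{tsg}) is precisely the condition for the cusp. This accounts for a coincidence noticed in Ref.\ \cite{Krawiecki21}: for $q=46$ the cusp lies at $T=5.765$, and the simulated SG transition at $T=5.75\pm0.05$. The PA thus gives a good temperature for the TCP but a wrong fraction $r$. Its re-entrant branch has $u>\rho_0$, where $c(d)=u^d$ violates the exact bound (\ref{bounds}). For the $q$-voter model this branch is also removed by the signed PA \cite{KG23}, which is the closest earlier counterpart of the first of Eqs.\ (\ref{lines}). For $q=8$ that equation moves the zero-temperature end of the FM line from $r=0.218$ to $r\approx0.23$, in the direction indicated by the simulations.

For large $K$ put $q=\alpha K$ and $T=\sqrt K/b$. The binomial distribution in $g$ becomes Gaussian, and Eq.\ (\ref{tsg}) reduces to
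\begin{equation}
\Phi(-\sqrt\alpha)=(2\alpha b-1)\,e^{2\alpha b(b-1)}\,\Phi\big(\sqrt\alpha\,(1-2b)\big),
\end{equation}
where $\Phi$ is the standard normal distribution function. At $\alpha=1$ it is solved by $b=1$, the equilibrium value. The temperature vanishes when $\Phi(-\sqrt\alpha)=\sqrt\alpha\,\Phi'(\sqrt\alpha)$, i.e., at $\alpha\approx0.565$. The closure therefore suggests that for large $K$ the SG transition requires $q$ somewhat above the value $K/2$ proposed in Ref.\ \cite{Krawiecki21}.

\section{Summary and conclusions}
\label{sec:conclusions}

For the $q$-neighbor Ising model on signed random regular graphs, the FM and SG instabilities were reduced exactly to one correlation decay rate of the unfrustrated model on a tree. The SG instability does not depend on $r$, and the TCP can lie only at $(K-1)(1-2r)^2=1$, as in equilibrium. The SG instability was excluded for $q\le0.28K$ at large $K$, and glassy states with exponentially long lifetimes were shown to exist for $q\ge\alpha_1K$. The proofs of Results 1 and 2 use only gauge symmetry and the monotonicity of $w(n)$. They hold unchanged for the majority-vote model and the $q$-voter model with independence on the same graphs.

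Several points remain open. Results 1 and 3 concern the limit $N\to\infty$ taken before $t\to\infty$. It has not been proved that $\chi_{SG}$ actually diverges from a random start for some $q<K$; for this the evidence is still numerical. The states in Result 4 are specially prepared, and they need not be those reached by annealing or those dominating the stationary state. The constant $\alpha_1$ is not explicit, and Eq.\ (\ref{tsg}) rests on a closure. Finally, on heterogeneous networks the correlation along a path depends on the degrees met on it, so a single rate $\Lambda$ need not determine both instabilities there.

\end{document}
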